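\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Aper}{Aper}
\DeclareMathOperator{\coinc}{coinc}

\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title{A short proof of the $\cS$-adic Jacobs--Keane theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arbul\'u, Durand and Espinoza used densities of coincidences to decide when a
Toeplitz subshift is a regular extension of its odometer, and when a constant
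length $\cS$-adic subshift is an isomorphic extension of its odometer.
We give short self-contained proofs of both theorems.
The first comes from a decreasing sequence of compact sets, and the second from
a two-sided bound on a probability of error.
The second proof does not need the ergodicity, primitivity and summability
hypotheses of the original statement.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An $\cS$-adic representation describes a subshift by a sequence of morphisms,
and so turns dynamical questions into questions about finite words
\cite{BD14,DP22}.
This note is about Toeplitz subshifts, for which the morphisms can be taken of
constant length \cite{GJ00}.

Given a sequence $y\in\cA^\ZZ$ over a finite alphabet and $p\ge1$, put
\[
\Per_p(y)=\{j\in\ZZ : y_{j+kp}=y_j \text{ for all } k\in\ZZ\},
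\qquad
\Aper(y)=\ZZ\setminus\bigcup_{p\ge1}\Per_p(y).
\]
A non periodic sequence $x$ is \emph{Toeplitz} if $\Aper(x)$ is empty.
A \emph{periodic structure} of $x$ is a sequence $(p_n)_{n\ge0}$, each term
dividing the next, such that the sets $\Per_{p_n}(x)$ are nonempty, cover $\ZZ$,
and satisfy $\Per_{p_n}(x)\ne\Per_q(x)$ for $1\le q<p_n$.
For $A\subseteq\ZZ$ we write $\dens(A)=\limsup_{L\to+\infty}|A\cap[0,L)|/L$.

Jacobs and Keane \cite{JK69} proved that the orbit closure of $x$ is uniquely
ergodic with discrete spectrum when $\dens(\Per_{p_n}(x))$ tends to $1$.
Arbul\'u, Durand and Espinoza \cite{ADE23} expressed this hypothesis through
the coincidences that Dekking \cite{Dek78} had used for substitutions.
We recall their two main theorems; the vocabulary is in
Section~\ref{sec:background}.
A constant length recognizable directive sequence $\btau$ comes with a factor map
$\pi$ from its subshift onto the odometer $Z$ of scale $(|\tau_{[0,n)}|)_{n\ge0}$.
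This map is called $\pi_{\rm meq}$ in \cite{ADE23}.
The Haar measure of $Z$ is denoted by $\nu$.

\begin{theo}[{\cite[Theorem 1]{ADE23}}]\label{theo:regular}
Let $x$ be a Toeplitz sequence, $(p_n)_{n\ge0}$ a periodic structure of $x$, and
$X$ the orbit closure of $x$.
Some constant length, primitive and recognizable directive sequence with
coincidences generates $X$.
For any such sequence $\btau$, the map $\pi$ is the factor map onto the maximal
equicontinuous factor, and the conditions below are equivalent.
\begin{enumerate}
\item\label{R1} The extension $\pi$ is regular: $\nu$-almost every fiber is a singleton.
\item\label{R2} $\lim_{n}\dens(\Per_{p_n}(x))=1$.
\item\label{R3} Every $y\in X$ satisfies $\dens(\Aper(y))=0$.
\item\label{R4} $\lim_{N}|\coinc(\tau_{[n,N)})|/|\tau_{[n,N)}|=1$ for all $n\ge0$.
\item\label{R5} $\lim_{N}|\coinc(\tau_{[0,N)})|/|\tau_{[0,N)}|=1$.
\item\label{R6} Some contraction $(\tau'_k)_{k\ge0}$ of $\btau$ satisfies
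$\sum_{k}|\coinc(\tau'_k)|/|\tau'_k|=+\infty$.
\end{enumerate}
When they hold, $X$ has a single invariant measure $\mu$, and
$\pi\colon(X,S,\mu)\to(Z,+1,\nu)$ is a measure theoretical isomorphism.
\end{theo}

Every invariant measure projects onto $\nu$, so \eqref{R1} says that the union of
the singleton fibers has full measure.
The equivalences remain true for non primitive $\btau$
(Remark~\ref{rema:primitive}).

The map $\pi$ can be an isomorphism without being regular \cite{DK15}.
The second theorem detects this by counting coincidences only among the letters
$a$ whose tower $\TT_n(a)$ has a large measure.

\begin{theo}[{cf.\ \cite[Theorem 2]{ADE23}}]\label{theo:iso}
Let $\mu$ be an invariant measure of the subshift $X$ generated by a constant
length recognizable directive sequence
$\btau=(\tau_n\colon\cA_{n+1}^*\to\cA_n^*)_{n\ge0}$.
Let $\cA'_n\subseteq\cA_n$ be nonempty sets such that
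\[
\delta:=\inf_{n\ge0}\,\min_{a\in\cA'_n}\mu(\TT_n(a))>0
\qquad\text{and}\qquad
\varepsilon_n:=\sum_{a\in\cA_n\setminus\cA'_n}\mu(\TT_n(a))\longrightarrow0 .
\]
Then the conditions below are equivalent.
\begin{enumerate}
\item\label{I1} $\pi\colon(X,S,\mu)\to(Z,+1,\nu)$ is a measure theoretical isomorphism.
\item\label{I2} $\limsup_{N}|\coinc_{\cA'_N}(\tau_{[n,N)})|/|\tau_{[n,N)}|=1$ for all $n\ge0$.
\item\label{I3} $\lim_{N}|\coinc_{\cA'_N}(\tau_{[n,N)})|/|\tau_{[n,N)}|=1$ for all $n\ge0$.
\item\label{I4} $\limsup_{N}|\coinc_{\cA'_N}(\tau_{[0,N)})|/|\tau_{[0,N)}|=1$.
\end{enumerate}
\end{theo}

The result in \cite{ADE23} is the equivalence of \eqref{I1} and \eqref{I2} when
$\mu$ is ergodic, $\btau$ is primitive and $\btau$ is \emph{adapted} to $\mu$,
which means that $\delta>0$ and $\sum_n\varepsilon_n<+\infty$.

Both proofs start from the same observation.
At each order $N$, a point of $X$ has a height $k_N$ in a tower labeled by a
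letter $a_N$, and $\pi$ remembers only the heights.
Write the words $\tau_{[n,N)}(b)$, $b\in\cA_N$, as the rows of a table.
Then $a_N$ selects a row, $k_N$ selects a column, and $a_n$ is the entry found
there.
A coincidence is a constant column.
Theorem~\ref{theo:regular} asks when $k_N$ determines $a_n$ with certainty, and
compactness answers this (Lemma~\ref{lem:holes}).
Theorem~\ref{theo:iso} asks when $k_N$ predicts $a_n$ with high probability.
In a column that is not constant on the rows of $\cA'_N$, any prediction fails
with probability at least $\delta$, which gives inequality \eqref{eq:sandwich}.

The only earlier proof we know of the statements about coincidences is that of
\cite{ADE23}.
It builds two disjoint subsets of $X$ with the same image under $\pi$.
For Theorem~\ref{theo:iso} it must then show that the images stay equal when a
null set is removed, which takes a lemma with six claims and a theorem on letter
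frequencies.
It also uses \cite[Lemma 6.3]{BSTY19} on the separation of points by towers, and
it derives unique ergodicity from a criterion on matrix products.
None of these steps occurs here, and neither does the ergodic theorem.
We use only elementary topology and measure theory.

Several ingredients are classical, and we include their proofs for completeness.
The equivalence of \eqref{R1}, \eqref{R2} and \eqref{R3} in
Theorem~\ref{theo:regular}, and its last assertion, are known from
\cite{JK69,Wil84,Dow05}.
Our set $H_0$ plays the role of the discontinuity set of the semicocycle in
\cite[Section 2]{DK15} and of the boundary of the window in
\cite[Theorem 1]{BJL16}, where its measure is expressed in terms of periodic parts.
The cyclic partitions of a Toeplitz subshift go back to Williams \cite{Wil84},
and Proposition~\ref{prop:Sadic} is a form of \cite[Theorem 8]{GJ00}.
Reading the fibers of $\pi$ in the columns of a morphism is Dekking's idea; see
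\cite{BMY22} for an $\cS$-adic version.
Our contribution is to reduce the two coincidence criteria to
Lemma~\ref{lem:holes} and inequality \eqref{eq:sandwich}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Subshifts and their cyclic partitions}\label{subsec:cyclic}

A \emph{subshift} is a nonempty closed set $X\subseteq\cA^\ZZ$ with $SX=X$, where
$(Sy)_j=y_{j+1}$.
Invariant measures are Borel probability measures.
Every word occurring in a Toeplitz sequence recurs along a two-sided arithmetic
progression, so the orbit closure of such a sequence is minimal.

Let $X$ be minimal and $p\ge1$, and let $O_p(y)$ be the closure of
$\{S^{kp}y:k\in\ZZ\}$.
Take a minimal set $Y$ of $S^p$.
Its shifts are minimal for $S^p$ too, so any two are equal or disjoint.
There are finitely many of them, so their union is closed and invariant, and
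equals $X$.
Hence \emph{the sets $O_p(y)$ form a clopen partition of $X$, which $S$ permutes
in a cycle whose length divides $p$}.

Clearly $j\in\Per_p(y)$ if and only if the $j$-th coordinate is constant on
$O_p(y)$.
In particular
\begin{equation}\label{eq:per}
O_q(y)\subseteq O_p(y)\quad\Longrightarrow\quad\Per_p(y)\subseteq\Per_q(y).
\end{equation}

\subsection{Morphisms and coincidences}

Every morphism $\tau\colon\cA^*\to\cB^*$ in this note has \emph{constant length}:
the images of the letters have a common length $|\tau|\ge1$.
Positions in words are numbered from $0$.
For $\cA'\subseteq\cA$, let $\coinc_{\cA'}(\tau)$ be the set of \emph{coincidences}
on $\cA'$, that is, of positions $i\in[0,|\tau|)$ such that $\tau(a)_i$ is the same
for all $a\in\cA'$.
The proportion of the other positions is
\[
\rho_{\cA'}(\tau)=1-|\coinc_{\cA'}(\tau)|/|\tau| .
\]
We drop the subscript when $\cA'=\cA$.
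The letter of $\sigma(\tau(a))$ at position $i|\sigma|+j$, with $0\le j<|\sigma|$,
is $\sigma(\tau(a)_i)_j$.
It does not depend on $a$ if $i\in\coinc(\tau)$ or $j\in\coinc(\sigma)$.
This gives the inequality, also noted in \cite{ADE23},
\begin{equation}\label{eq:submult}
\rho(\sigma\circ\tau)\le\rho(\sigma)\rho(\tau).
\end{equation}

\subsection{Directive sequences and towers}

A \emph{directive sequence} is a sequence of morphisms
$\btau=(\tau_n\colon\cA_{n+1}^*\to\cA_n^*)_{n\ge0}$ between finite alphabets.
Put $\tau_{[n,N)}=\tau_n\circ\dots\circ\tau_{N-1}$ and $h_n=|\tau_{[0,n)}|$, with
$\tau_{[0,0)}$ the identity.
Let $\cL^{(n)}$ be the set of factors of the words $\tau_{[n,N)}(b)$, for $N>n$ and
$b\in\cA_N$.
Let $X^{(n)}\subseteq\cA_n^\ZZ$ be the set of sequences with all their factors in
$\cL^{(n)}$.
Then $\tau_{[n,N)}(X^{(N)})\subseteq X^{(n)}$.
The sequence $\btau$ \emph{generates} $X=X^{(0)}$.
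We assume $X\ne\emptyset$, which forces $h_n\to+\infty$.

We call $\btau$ \emph{primitive} if for each $n$ there is $N>n$ such that every word
$\tau_{[n,N)}(b)$ contains all the letters of $\cA_n$.
A \emph{contraction} of $\btau$ is a sequence
$(\tau_{[n_k,n_{k+1})})_{k\ge0}$ with $0=n_0<n_1<\cdots$.
We say that $\btau$ has \emph{coincidences} if every morphism of some contraction
has a coincidence.

Write $[a]=\{u\in X^{(n)}:u_0=a\}$ for $a\in\cA_n$.
We call $\btau$ \emph{recognizable} if for each $n$ the \emph{atoms}
\[
S^k\tau_{[0,n)}([a]),\qquad 0\le k<h_n,\quad a\in\cA_n,
\]
are pairwise disjoint and cover $X$.
Being compact, they are then clopen.
If $\btau$ is primitive, no atom is empty.
Let $(k_n(y),a_n(y))$ be the index of the atom containing $y$; note that
$a_0(y)=y_0$.
The \emph{levels} and the \emph{towers} of order $n$ are
\[
L_n(k)=\{y\in X:k_n(y)=k\},\qquad \TT_n(a)=\{y\in X:a_n(y)=a\}.
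\]
The shift permutes the $h_n$ levels cyclically.
For an invariant measure $\mu$, each level therefore has measure $1/h_n$.
The atoms of $\TT_n(a)$ are shifts of one another, so each has measure
$\mu(\TT_n(a))/h_n$.

Let $n<N$ and $y=S^{ih_n+r}\tau_{[0,N)}(u)$, with $u\in X^{(N)}$,
$0\le i<h_N/h_n$ and $0\le r<h_n$.
Then $y=S^r\tau_{[0,n)}(S^i\tau_{[n,N)}(u))$.
This proves the formula on which the rest of the note is based:
\begin{equation}\label{eq:read}
k_n(y)=k_N(y)\bmod h_n,
\qquad
a_n(y)=\tau_{[n,N)}(a_N(y))_{\lfloor k_N(y)/h_n\rfloor}.
\end{equation}

\subsection{A directive sequence for a Toeplitz subshift}

\begin{prop}\label{prop:Sadic}
The orbit closure $X$ of a Toeplitz sequence $x$ is generated by a constant length,
primitive and recognizable directive sequence with coincidences.
\end{prop}

\begin{proof}
Let $(p_m)_{m\ge0}$ be a periodic structure of $x$; it is unbounded since $x$ is not
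periodic.
Let $p=p_m$, and let $d$ be the length of the cycle formed by the shifts of
$O_p(x)$.
As $d$ divides $p$ and $O_p(x)$ is $S^d$-invariant, we have $O_d(x)=O_p(x)$.
Thus $\Per_d(x)=\Per_p(x)$, so $d=p$.
In other words, the sets $S^kO_p(x)$, $0\le k<p$, partition $X$.

Put $h_0=1$, and choose $h_{n+1}>h_n$ among the $p_m$ so that
$[0,h_n)\subseteq\Per_{h_{n+1}}(x)$.
Cut $x$ at the multiples of $h_n$.
Let $\cA_n$ be the set of blocks obtained, and $x^{(n)}\in\cA_n^\ZZ$ the sequence of
these blocks, which is again Toeplitz.
Let $\tau_n$ cut each block of $\cA_{n+1}$ into blocks of $\cA_n$.
Every block of $\cA_{n+1}$ begins with $x_0\cdots x_{h_n-1}$, so
$0\in\coinc(\tau_n)$.

Each factor of $x^{(n)}$ occurs at a nonnegative position.
For large $N$ it therefore occurs within the positions $[0,h_N/h_n)$, hence in every
word $\tau_{[n,N+1)}(b)$.
Conversely, these words are factors of $x^{(n)}$.
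So $\btau$ is primitive and $X^{(n)}$ is the orbit closure of $x^{(n)}$.
It follows that $X^{(0)}=X$ and $\tau_{[0,n)}(X^{(n)})=O_{h_n}(x)$.
The $h_n$ shifts of this last set partition $X$, and the sets $\tau_{[0,n)}([a])$
split it according to the block read in $[0,h_n)$.
Thus $\btau$ is recognizable.
\end{proof}

\subsection{The factor map onto the odometer}

Let $\btau$ be recognizable.
The \emph{odometer} is the compact group $Z=\varprojlim\ZZ/h_n\ZZ$ with the minimal
equicontinuous map $z\mapsto z+1$.
We represent the coordinates of $z$ by integers $z_n\in[0,h_n)$.
Each $z_n$ is uniformly distributed under $\nu$.
By \eqref{eq:read}, the formula $\pi(y)=(k_n(y))_{n\ge0}$ defines a continuous map
$\pi\colon X\to Z$ with $\pi(Sy)=\pi(y)+1$.
It is onto, it sends every invariant measure to $\nu$, and its fibers are the
decreasing intersections
\begin{equation}\label{eq:fiber}
\pi^{-1}(z)=\bigcap_{N\ge0}L_N(z_N).
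\end{equation}

\begin{lem}\label{lem:meq}
Suppose that $\btau$ has coincidences.
Let $\phi$ be a factor map from $X$ onto an equicontinuous system, and let $\eta>0$.
For some $N\ge1$, the image under $\phi$ of every level of order $N$ has diameter less
than $\eta$.
Consequently $\phi$ is constant on the fibers of $\pi$, and $\pi$ is the factor map
onto the maximal equicontinuous factor.
\end{lem}

\begin{proof}
Given $r\ge0$, choose $n<N$ with $h_n>2r$ such that $\tau_{[n,N)}$ has a coincidence
$i$.
By \eqref{eq:read} the level $L_N(ih_n+r)$ lies in a single set
$S^r\tau_{[0,n)}([a])$, so its points agree on $[-r,r]$.
If $r$ is large, its image under $\phi$ is so small that, by equicontinuity, all the
iterates of this image have diameter less than $\eta$.
These iterates are the images of the levels of order $N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}
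%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\btau$ is a constant length recognizable directive sequence generating
$X$.
For $n<N$ we set
\begin{align*}
H_{n,N}&=\{z\in Z: a_n \text{ is not constant on } L_N(z_N)\},\\
H_n&=\{z\in Z: a_n \text{ is not constant on } \pi^{-1}(z)\}.
\end{align*}

\begin{lem}\label{lem:holes}
The clopen sets $H_{n,N}$ decrease to $H_n$ as $N\to+\infty$.
If $\btau$ is primitive, then $\nu(H_{n,N})=\rho(\tau_{[n,N)})$, and so
\[
\nu(H_n)=\lim_{N\to+\infty}\rho(\tau_{[n,N)}).
\]
\end{lem}

\begin{proof}
The sets $H_{n,N}$ decrease and contain $H_n$ by \eqref{eq:fiber}.
If the fiber of $z$ lies in the open set $\TT_n(a)$, then so does one of the compact
sets $L_N(z_N)$.
Hence their intersection is $H_n$.

If $\btau$ is primitive, $a_N$ takes all its values on each level of order $N$.
By \eqref{eq:read}, $z\in H_{n,N}$ if and only if
$\lfloor z_N/h_n\rfloor\notin\coinc(\tau_{[n,N)})$.
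Finally, $\lfloor z_N/h_n\rfloor$ is uniformly distributed in $[0,|\tau_{[n,N)}|)$.
\end{proof}

The next lemma compares the heights $h_N$ with arbitrary periods.
It is needed only for conditions \eqref{R2} and \eqref{R3} of
Theorem~\ref{theo:regular}.

\begin{lem}\label{lem:periods}
Let $X$ be the orbit closure of a Toeplitz sequence $x$ with periodic structure
$(p_n)_{n\ge0}$, and suppose that $\btau$ has coincidences.
Let $y\in X$.
\begin{enumerate}
\item[(a)] For $N\ge1$ we have $\Per_{h_N}(y)=\{j:\pi(y)+j\notin H_{0,N}\}$, a periodic
set of density $1-\nu(H_{0,N})$.
\item[(b)] Each set $\Per_p(y)$ is contained in some $\Per_{h_N}(y)$.
\item[(c)] Each set $\Per_{h_N}(x)$ is contained in some $\Per_{p_n}(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The orbit of $y$ is dense, and it visits the clopen level $L_N(k_N(y))$ exactly at
the times in $h_N\ZZ$.
So this level is $O_{h_N}(y)$.

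(a) We have $j\in\Per_{h_N}(y)$ if and only if $a_0$ is constant on $O_{h_N}(S^jy)$,
which is the level of $S^jy$.
The $N$-th coordinate of $\pi(y)+j$ runs cyclically through $[0,h_N)$, which gives
the density.

(b) By Section~\ref{subsec:cyclic}, $y\mapsto O_p(y)$ is a factor map onto a finite
system.
By Lemma~\ref{lem:meq} it is constant on the levels of some order $N$.
Thus $O_{h_N}(y)\subseteq O_p(y)$, and \eqref{eq:per} applies.

(c) The points of $O_{p_n}(x)$ agree with $x$ on $\Per_{p_n}(x)$, which increases to
$\ZZ$.
For large $n$ they therefore lie in the neighborhood $O_{h_N}(x)$ of $x$, and
\eqref{eq:per} applies.
\end{proof}

We turn to an invariant measure $\mu$.
The last two lemmas are standard measure theory.

\begin{lem}\label{lem:inverse}
Suppose that a Borel map $g\colon Z\to\cA_0$ satisfies $y_0=g(\pi(y))$ for
$\mu$-almost every $y$.
Then $\pi$ is a measure theoretical isomorphism, and $\mu$ is the image of $\nu$
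under $\psi\colon z\mapsto(g(z+j))_{j\in\ZZ}$.
\end{lem}

\begin{proof}
By invariance, almost every $y$ satisfies $y_j=g(\pi(y)+j)$ for all $j$.
So the Borel map $\psi$ satisfies $\psi\circ\pi=\mathrm{id}$ almost everywhere, and
both assertions follow.
\end{proof}

For $n<N$, the least probability of error in predicting $a_n$ from $k_N$ is
\[
e_{n,N}=\min_{g\colon[0,h_N)\to\cA_n}\mu(\{y\in X: a_n(y)\ne g(k_N(y))\}).
\]

\begin{lem}\label{lem:error}
If $\pi$ is a measure theoretical isomorphism, then $\lim_N e_{n,N}=0$ for all $n$.
Conversely, it is one as soon as $\liminf_N e_{0,N}=0$.
\end{lem}

\begin{proof}
If $\pi$ is an isomorphism, then $a_n=g\circ\pi$ almost everywhere for some Borel map
$g\colon Z\to\cA_n$.
Outside a set of arbitrarily small measure, $g$ agrees with a function of finitely
many coordinates, which is a function of $z_N$ for all large $N$.

Conversely, choose $N_\ell$ and $g_\ell$ with
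$\mu(\{a_0\ne g_\ell\circ k_{N_\ell}\})\le2^{-\ell}$.
Let $g(z)$ be the eventual value of $g_\ell(z_{N_\ell})$ if there is one, and a fixed
letter otherwise.
By the Borel--Cantelli lemma $a_0=g\circ\pi$ almost everywhere, and
Lemma~\ref{lem:inverse} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the two theorems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem~\ref{theo:regular}}

\begin{proof}
The existence of $\btau$ is Proposition~\ref{prop:Sadic}, and the maximality of $\pi$
is Lemma~\ref{lem:meq}.
We show that each of the six conditions is equivalent to $\nu(H_0)=0$.

\smallskip
\emph{Conditions \eqref{R1}, \eqref{R4} and \eqref{R5}.}
Two points of $\pi^{-1}(z)$ differ at the coordinate $j$ for some choice of these
points if and only if $z+j\in H_0$.
So the set of $z$ whose fiber is not a singleton is $\bigcup_{j\in\ZZ}(H_0-j)$, and it
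contains every $H_n$.
Hence \eqref{R1} holds if and only if $\nu(H_0)=0$, if and only if $\nu(H_n)=0$ for
all $n$.
By Lemma~\ref{lem:holes}, the last two statements are \eqref{R5} and \eqref{R4}.

\smallskip
\emph{Condition \eqref{R6}.}
Under \eqref{R4} we can choose $n_0=0<n_1<\cdots$ with
$\rho(\tau_{[n_k,n_{k+1})})\le1/2$ for all $k$, which gives \eqref{R6}.
Under \eqref{R6}, Lemma~\ref{lem:holes} and \eqref{eq:submult} give
$\nu(H_0)\le\prod_{k}\rho(\tau'_k)=0$, because $\sum_k(1-\rho(\tau'_k))=+\infty$.

\smallskip
\emph{Conditions \eqref{R2} and \eqref{R3}.}
By Lemma~\ref{lem:periods},
\begin{equation}\label{eq:densper}
\lim_{n}\dens(\Per_{p_n}(x))=\lim_N\dens(\Per_{h_N}(x))=1-\nu(H_0),
\end{equation}
which settles \eqref{R2}.
By parts (a) and (b) of the same lemma, $\Aper(y)=\{j:\pi(y)+j\in H_0\}$.
This set lies in a periodic set of density $\nu(H_{0,N})$ for every $N$, so its
density is at most $\nu(H_0)$.
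On the other hand, Fatou's lemma gives
\[
\int_Z\limsup_{L\to+\infty}\frac1L\sum_{0\le j<L}1_{H_0}(z+j)\,d\nu(z)\ge\nu(H_0).
\]
As $\pi$ is onto, we get $\max_{y\in X}\dens(\Aper(y))=\nu(H_0)$, which settles
\eqref{R3}.

\smallskip
Finally, suppose that $\nu(H_0)=0$.
For $z\notin H_0$, let $g(z)$ be the value of $a_0$ on $\pi^{-1}(z)$.
This map is locally constant by Lemma~\ref{lem:holes}; extend it to $H_0$ by a fixed
letter.
Every invariant measure gives mass $0$ to $\pi^{-1}(H_0)$, so Lemma~\ref{lem:inverse}
applies to all of them with the same $g$.
They are thus all equal, and $\pi$ is an isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:iso}}

\begin{proof}
For $n<N$ write $\rho'_{n,N}=\rho_{\cA'_N}(\tau_{[n,N)})$.
We claim that
\begin{equation}\label{eq:sandwich}
\delta\,\rho'_{n,N}\le e_{n,N}\le\rho'_{n,N}+\varepsilon_N .
\end{equation}
Call $k\in[0,h_N)$ \emph{bad} if
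$\lfloor k/h_n\rfloor\notin\coinc_{\cA'_N}(\tau_{[n,N)})$.
There are $\rho'_{n,N}h_N$ bad heights.

For the upper bound, fix $b\in\cA'_N$ and take
$g(k)=\tau_{[n,N)}(b)_{\lfloor k/h_n\rfloor}$.
By \eqref{eq:read}, this prediction can fail only if $k_N(y)$ is bad or
$a_N(y)\notin\cA'_N$.
These events have measures $\rho'_{n,N}$ and $\varepsilon_N$.

For the lower bound, take any $g$.
For each bad $k$, some $b\in\cA'_N$ satisfies
$\tau_{[n,N)}(b)_{\lfloor k/h_n\rfloor}\ne g(k)$.
By \eqref{eq:read}, the prediction fails on the whole atom $S^k\tau_{[0,N)}([b])$,
whose measure is at least $\delta/h_N$.
Summing over the bad heights proves the claim.

By Lemma~\ref{lem:error}, the lower bound shows that \eqref{I1} implies \eqref{I3},
and the upper bound shows that \eqref{I4} implies \eqref{I1}.
Trivially \eqref{I3} implies \eqref{I2}, and \eqref{I2} implies \eqref{I4}.
\end{proof}

\begin{rema}\label{rema:primitive}
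In the proof of the equivalences of Theorem~\ref{theo:regular}, primitivity served
only to obtain $\nu(H_n)=\lim_N\rho(\tau_{[n,N)})$.
This formula holds without it.
Let $\cA_m^\circ$ be the set of letters that occur in $X^{(m)}$.
The proof of Lemma~\ref{lem:holes} gives
$\nu(H_{n,m})=\rho_{\cA_m^\circ}(\tau_{[n,m)})$ for $m>n$.
By compactness there is $R_m$ such that a word of $\cL^{(m)}$ can contain a letter
outside $\cA_m^\circ$ only in its first or last $R_m$ positions.
Hence, for $n<m<N$,
\[
\nu(H_n)\le\rho(\tau_{[n,N)})\le\nu(H_{n,m})+2R_m/|\tau_{[m,N)}| .
\]
Let $N\to+\infty$, and then $m\to+\infty$.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An application and an example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Arbitrary invariant measures}

The same method gives a criterion with no hypothesis on the measures of the towers.
For two words $u$ and $v$ of equal length, let $d(u,v)$ be the proportion of positions
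where they differ.

\begin{cor}
For any invariant measure $\mu$, the map $\pi$ is a measure theoretical isomorphism
if and only if
\[
D_N:=\sum_{b,c\in\cA_N}\mu(\TT_N(b))\,\mu(\TT_N(c))\,
d\bigl(\tau_{[0,N)}(b),\tau_{[0,N)}(c)\bigr)\longrightarrow0 .
\]
\end{cor}

\begin{proof}
A map $[0,h_N)\to\cA_0$ is a word $u$ of length $h_N$.
By \eqref{eq:read}, $e_{0,N}$ is the minimum over $u$ of
$\sum_b\mu(\TT_N(b))\,d(\tau_{[0,N)}(b),u)$.
Taking $u=\tau_{[0,N)}(c)$ and averaging over $c$ gives $e_{0,N}\le D_N$.
The triangle inequality gives $D_N\le2e_{0,N}$.
Now apply Lemma~\ref{lem:error}.
\end{proof}

\subsection{The role of the lower bound on the towers}

Let $f(n)=(n+2)^2-2$ and define $\tau_n$ on $\{a,b\}$ by
\[
a\mapsto a^{f(n)}ba,\qquad b\mapsto b^{f(n)}aa .
\]
According to \cite[Section 6, Example 2]{ADE23}, this sequence is recognizable and
generates a Toeplitz subshift with two ergodic measures, and $\pi$ is an isomorphism
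for each of them.
The only coincidence of $\tau_n$ is its last position, and \eqref{eq:submult} is an
equality on two letters.
Therefore
\[
\nu(H_0)=\prod_{n\ge0}\Bigl(1-\frac1{(n+2)^2}\Bigr)=\frac12 .
\]
By \eqref{eq:densper}, the periodic parts of any Toeplitz sequence in this subshift
have limit density $1/2$.
With $\cA'_n=\{a,b\}$ we have $\varepsilon_n=0$, and condition \eqref{I1} of
Theorem~\ref{theo:iso} holds for both ergodic measures, while \eqref{I4} fails.
So the hypothesis $\delta>0$ cannot be omitted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
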